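\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Classification of Plane Curves with Minimal Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50 (primary), 14R10, 13P15, 14E07, 14H20 (secondary)}

\begin{document}

\begin{abstract}
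Let $f\in\K[x,y]$ be primitive and squarefree with $r$ irreducible factors, over an algebraically closed field of characteristic zero. Simon and Weimann proved that its discriminant with respect to $y$ has degree at least $\deg_yf-r$, and described the monic polynomials attaining this bound. We describe all polynomials attaining it. In the irreducible case, up to $GL_2(\K[x])$ and translations of $x$, they are the coordinate polynomials and the members of one explicit family. This extends the Abhyankar--Moh theorem to lines in $\A^1\times\PP^1$, and it answers positively the questions of Simon and Weimann on Cremona equivalence and on the divisibility of partial degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero. For $f\in\K[x,y]$, write $d_x,d_y$ for the partial degrees and $\Delta_y(f)\in\K[x]$ for the discriminant with respect to $y$. We always suppose that $d_y\ge1$ and that $f$ is squarefree and \emph{primitive}, meaning that it has no nonconstant factor in $\K[x]$. If $f$ has $r$ irreducible factors, then by a theorem of Simon and Weimann \cite{SW}
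\begin{equation}\label{bound}
\deg_x\Delta_y(f)\ge d_y-r .
\end{equation}
This paper solves the following problem.

\begin{Problem}
Find all polynomials for which \eqref{bound} is an equality.
\end{Problem}

The irreducible solutions are called \emph{minimal}. Let $\widehat f=Y_1^{d_y}f(x,Y_0/Y_1)$ be the binary form attached to $f$. The group $G=GL_2(\K[x])$ acts on binary forms by linear substitutions and preserves both sides of \eqref{bound}. We write $\equiv$ for $G$-equivalence.

\para{The monic case.} We call $f$ \emph{monic} if its leading coefficient $\lc_yf$ is constant. A \emph{coordinate} is one of two generators of the $\K$-algebra $\K[x,y]$. The next statement rests on the Abhyankar--Moh--Suzuki theorem \cite{AM,Su}.

\begin{theorem}[{\cite[Thms.~1.2 and 3.3]{SW}}]\label{tSW}
A polynomial $f$ is monic and gives equality in \eqref{bound} if and only if $f=g(\sigma)$, where $\sigma$ is a coordinate with $\deg_y\sigma\ge1$ and $g\in\K[t]$ is squarefree of degree $r$.
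\end{theorem}

For nonmonic polynomials only partial results were known. Minimal polynomials of prime degree $d_y$ are $G$-equivalent to monic ones \cite[Thm.~1.6]{SW}, while
\begin{equation}\label{example}
x(x-y^2)^2-2\lambda y(x-y^2)+\lambda^2,\qquad \lambda\in\K^*,
\end{equation}
is minimal and is not \cite[Thm.~1.5]{SW}. The computer search reported in \cite{SW} found no further example.

\para{The general case.} Let $p\ge2$ and let $h\in t\K[t]$ have degree $k\ge1$. We define
\[
\Phi_{p,h}:=z^{kp}\Big(\big(y-h(1/z)\big)^p-z\Big)\in\K[x,y],\qquad\text{where } z=y^p-x .
\]
The polynomial \eqref{example} is $\Phi_{2,-\lambda t}$. Our main result removes the monic hypothesis from Theorem~\ref{tSW}.

\begin{theorem}\label{tmain}
Let $f\in\K[x,y]$ be primitive and squarefree, with $r$ irreducible factors. Then $\deg_x\Delta_y(f)=d_y-r$ if and only if, after a translation of $x$, one of the following holds:
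\begin{enumerate}
\item $\widehat f\equiv\widehat{g(\sigma)}$, with $g$ squarefree of degree $r$;
\item $r\ge2$ and $\widehat f\equiv Y_1\,\widehat{g(\sigma)}$, with $g$ squarefree of degree $r-1$;
\item $r=1$ and $\widehat f\equiv\widehat\Phi_{p,h}$ for some $p,h$;
\item $r=2$ and $\widehat f\equiv(Y_0^p-xY_1^p)\,\widehat\Phi_{p,h}$ for some $p,h$.
\end{enumerate}
Here $g\in\K[t]$, and $\sigma$ is a coordinate with $\deg_y\sigma\ge1$.
\end{theorem}

The family in (3) cannot be shortened, apart from an obvious finite symmetry.

\begin{theorem}\label{tfamily}
The polynomial $\Phi_{p,h}$ is minimal, has degree $kp^2$ in $y$, and is not $G$-equivalent to a monic polynomial. Moreover, $\Phi_{p,h}(x-x_0,y)$ and $\Phi_{p',h'}(x-x_0',y)$ are $G$-equivalent if and only if $p'=p$, $x_0'=x_0$ and $h'=\zeta h$ with $\zeta^p=1$.
\end{theorem}

\para{Some consequences.} First, the theorem on prime degrees extends to its exact range.

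\begin{corollary}\label{csqfree}
Let $d\ge2$. All minimal polynomials with $d_y=d$ are $G$-equivalent to monic polynomials if and only if $d$ is squarefree. For $d=4$, the only exceptions are the polynomials \eqref{example}, up to $G$ and translations of $x$.
\end{corollary}

Next, Questions 4.10 and 4.13 of \cite{SW} have positive answers. The integer $|a-b|$ below is the one denoted there by $d_x-c$.

\begin{corollary}\label{cquestions}
Let $f$ be minimal with $d_y\ge2$, and put $a=\deg f(x,0)$ and $b=\deg\lc_yf$.
\begin{enumerate}
\item The curve $f=0$ is Cremona equivalent to a straight line.
\item One of the integers $d_y$ and $a-b$ divides the other.
\end{enumerate}
\end{corollary}

Finally, we find all pairs $(d_y,r)$ for which the bound is sharp.

\begin{corollary}\label{csharp}
Let $1\le r\le d_y$. Some polynomial with these invariants gives equality in \eqref{bound} if and only if $r$ divides $d_y$ or $r-1$ divides $d_y-1$.
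\end{corollary}

\para{Method and related work.} Minimal polynomials define the closed curves of $\A^1\times\PP^1$ that are isomorphic to $\A^1$. Our key step is a bound for the self-intersection of such a curve after resolution, obtained by counting $2$-forms on a cyclic cover of its complement. This count goes back to Zariski \cite{Zar} and Esnault \cite{Es}. Rudolph \cite{Ru} derived the Abhyankar--Moh theorem from obstructions to sliceness of the knot at infinity, and our use of covers of prime degree is borrowed from Casson and Gordon \cite{CG}. Borodzik and Moe \cite{BM} give related obstructions for cuspidal curves on Hirzebruch surfaces. We then exploit the bound through numerical identities of the kind used for embeddings of $\K^*$ in \cite{CKR,KPR}. One infinite series of numerical types survives, and we eliminate it by a descent modelled on the classical one for Markov's equation.

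As curves of $\A^2$, up to automorphisms, the curves $\Phi_{p,h}=0$ are known: they belong to series (a) of \cite{BZ}, see also \cite{CKR}. The new points are that in suitable coordinates they close up to lines of $\A^1\times\PP^1$, and above all that there are no other such lines. For classifications of lines in other surfaces, see \cite{DD} for the complement of a conic and \cite{Za} for $\mathbb{Q}$-homology planes.

\para{Organisation of the paper.} Section~\ref{s2} sets up parametrisations and proves Theorem~\ref{tfamily}. Section~\ref{s3} introduces the invariants of the branch at infinity, and Section~\ref{s4} proves the bound for the self-intersection. Minimal polynomials are classified in Section~\ref{s5}. Theorem~\ref{tmain} and its corollaries are deduced in Section~\ref{s6}.

\section{Lines in $\A^1\times\PP^1$. Proof of Theorem \ref{tfamily}}\label{s2}

Put $V=\A^1\times\PP^1$. A \emph{line} is a closed curve $C\subset V$ isomorphic to $\A^1$. Its \emph{degree} $d$ is the degree of its projection to $\A^1$.

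By \cite[Cor.~2.5]{SW}, an irreducible primitive form of degree $d\ge1$ has a discriminant of degree at least $d-1$, with equality exactly when it defines a line. For a product of forms we have
\[
\deg\Delta(F_1\cdots F_r)=\sum_i\deg\Delta(F_i)+2\sum_{i<j}\deg\Res(F_i,F_j).
\]
This gives the following criterion.

\begin{lemma}\label{lcrit}
Equality holds in \eqref{bound} if and only if the irreducible factors of $\widehat f$ define pairwise disjoint lines in $V$.
\end{lemma}

\para{Reduced position.} Let $C$ be a line of degree $d\ge2$, defined by $f$. An isomorphism $\A^1\to C$ has the form
\[
x=u(s),\qquad y=v_0(s)/v_1(s),
\]
with $u,v_0,v_1\in\K[s]$, $\deg u=d$ and $v_0,v_1$ coprime. We put $a=\deg v_0$ and $b=\deg v_1$. Intersecting $C$ with $y=0$ and with $y=\infty$ shows that $a=\deg f(x,0)$ and $b=\deg\lc_yf$. In particular, $f$ is monic if and only if $b=0$.

\begin{definition}
The line $C$ is in \emph{reduced position} if $a>b$ and $d\nmid a-b$.
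\end{definition}

The next lemma is a parametric version of \cite[Thm.~4.3]{SW}.

\begin{lemma}\label{lreduced}
Every line of degree $d\ge2$ is $G$-equivalent to a line in reduced position, for which $b$ is smallest in the $G$-orbit. An element of $G$ taking one reduced position to another preserves $(a,b)$ and has the form $y\mapsto\lambda y+q(x)$, with $\lambda\in\K^*$ and $d\deg q<a-b$.
\end{lemma}

\begin{proof}
The group $G$ acts by changing the basis $(v_0,v_1)$ of the free module $\K[u]v_0+\K[u]v_1$. We may exchange $v_0$ and $v_1$ so that $a\ge b$. If $d\mid a-b$, subtracting a multiple of $u^{(a-b)/d}v_1$ from $v_0$ lowers $a+b$. Repeating this leads to a reduced position.

In reduced position, no cancellation of leading terms can occur in $q_0(u)v_0+q_1(u)v_1$. Hence $b$ is the least degree of a nonzero element of the module, and $a$ is the least degree not congruent to $b$ modulo $d$. The elements of degree $b$ are the constant multiples of $v_1$. Those of degree $a$ are the $\lambda v_0+q(u)v_1$ with $\lambda,q$ as stated.
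\end{proof}

\para{Proof of Theorem \ref{tfamily}.} Write $\Phi=\Phi_{p,h}$ and $h=\sum_{i=1}^kh_it^i$. On the curve $z=0$, the polynomial $\Phi$ equals the nonzero constant $(-h_k)^p$. On the open set $z\ne0$, the functions $z$ and $y'=y-h(1/z)$ are coordinates, and $\Phi$ is a unit times $y'^p-z$. So $\Phi$ is irreducible, and $s=1/y'$ identifies its curve in $\A^2$ with $\A^1\setminus\{0\}$. Explicitly,
\begin{equation}\label{param}
x=\big(s^{-1}+h(s^p)\big)^p-s^{-p},\qquad y=s^{-1}+h(s^p).
\end{equation}
The binomial formula gives
\[
\Phi=xz^{kp}+\sum_{j=1}^p\binom pj(yz^k)^{p-j}\big(-z^kh(1/z)\big)^j ,
\]
where the $j$-th term has degree at most $kp^2+p-j(p+1)<kp^2$ in $y$. Hence $d_y=kp^2$ and $\lc_y\Phi=x$. The curve therefore meets $y=\infty$ transversally at a single point of $V$, so it is a line and $\Phi$ is minimal. By \eqref{param}, we have $(a,b)=(kp+1,1)$. The position is reduced, and Lemma~\ref{lreduced} shows that the $G$-orbit contains no monic polynomial.

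Suppose that two translates are equivalent, and let $s,s'$ be their parameters as in \eqref{param}. By Lemma~\ref{lreduced} they share $p=d/(a-b)$, and the equivalence is $y\mapsto\lambda y+\mu$ with $\lambda,\mu$ constant. Comparing leading coefficients gives $x_0=x_0'$. Both $s$ and $s'$ vanish at the finite pole of $y$, so they are proportional. The second formula of \eqref{param} now gives $s'=s/\lambda$ and $\mu=0$. The first gives $\lambda^p=1$, and then $h'=\lambda h$. Conversely, $\Phi_{p,\zeta h}(x,\zeta y)=\Phi_{p,h}(x,y)$ when $\zeta^p=1$. \qed

\section{The branch at infinity}\label{s3}

In Sections \ref{s3} to \ref{s5}, we fix a line $C$ of degree $d\ge2$ \emph{in reduced position with $b\ge1$}. Functions on $C$ are viewed in $\K((1/s))$, with its valuation $\nu$. Thus $\nu(x)=-d$ and $\nu(y)=b-a$.

\para{The gcd sequence.} Let $w,z\in\K((1/s))^*$ with $\nu(w)\ne0$. Choose a uniformiser $\tau$ with $w=\tau^{\nu(w)}$, write $z=\sum z_i\tau^i$, and put
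\[
\kappa_j(w,z):=\gcd\big(\nu(w),\ \{i\le\nu(z)+j:\ z_i\ne0\}\big),\qquad j\ge0 .
\]
Each term of the sequence $\kappa(w,z)$ divides the preceding ones. If $\K(w,z)=\K(s)$, the sequence is eventually equal to $1$. In that case we let $N(w,z)$ be the number of terms larger than $1$, and $\Sigma(w,z)$ their sum.

\begin{lemma}\label{lkappa}
\begin{enumerate}
\item The sequence $\kappa(w,z)$ does not change if $(w,z)$ is replaced by $(w^\alpha z^\beta,w^{\alpha'}z^{\beta'})$ with $\alpha\beta'-\alpha'\beta=\pm1$, provided that $\nu(w^\alpha z^\beta)\ne0$.
\item Let $z'=z-g(w)\ne0$, where $g$ is a polynomial, and suppose that $j=\nu(z')-\nu(z)\ge0$. Then $\kappa(w,z)$ consists of $j$ terms equal to $|\nu(w)|$, followed by $\kappa(w,z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $q$ divides $\kappa_j$ if and only if, for some uniformiser $\tau$, both $w$ and $z$ lie in the multiplicative group
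\[
\K((\tau^q))^*\,\big(1+\tau^{j+1}\K[[\tau]]\big).
\]
The condition is clearly necessary. If it holds, then $w^{1/\nu(w)}$ lies in $\tau\,\K[[\tau^q]]^*(1+\tau^{j+1}\K[[\tau]])$, so this uniformiser defines the same group. This proves the claim, and (1) follows. For (2), note that $z$ and $z'$ have the same coefficients at all exponents not divisible by $\nu(w)$.
\end{proof}

\para{The resolution.} Put $(c_1,m_1)=(d,a-b)$. Let $c_2>\dots>c_k$ be the values larger than $1$ in $\kappa(x,y)$, let $m_i$ be the number of occurrences of $c_i$, and put $c_{k+1}=1$. The definition of $\kappa$ gives $c_{i+1}=\gcd(c_i,m_i)$ for $1\le i\le k$.

Let $\Gamma$ and $H$ be the curves $x=\infty$ and $y=\infty$ in $\PP^1\times\PP^1$. The closure of $C$ has class $dH+a\Gamma$. We resolve its branch at infinity in $k$ stages. At the start of stage $i$, there are local coordinates $\xi,\eta$ at the centre of the branch such that
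\[
\nu(\xi)=c_i,\qquad\nu(\eta)=m_i,
\]
the total transform of $\Gamma$ is locally supported on $\xi=0$, and $\kappa(\xi,\eta)$ is $\kappa(x,y)$ with the terms $c_2,\dots,c_i$ removed. For $i=1$ we take $(1/x,1/y)$.

Each blowup of the centre replaces $(\xi,\eta)$ by $(\xi,\eta/\xi)$ if $\nu(\xi)\le\nu(\eta)$, and by $(\xi/\eta,\eta)$ otherwise. This is Euclid's algorithm, and the stage ends when the valuations are $(c_{i+1},0)$. The multiplicities met during the stage are divisible by $c_{i+1}$. Their sum is $c_i+m_i-c_{i+1}$, and the sum of their squares is $c_im_i$. By Lemma~\ref{lkappa}, subtracting a polynomial in $\xi$ from $\eta$ gives coordinates for the next stage.

After stage $k$, the strict transform of the closure of $C$ is a smooth rational curve. We denote its self-intersection by $-\gamma$.

\begin{proposition}\label{pnum}
We have
\begin{equation}\label{num}
\Sigma(x,y)=d(a+b)+\gamma,\qquad N(x,y)=d+a+b-1+\gamma .
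\end{equation}
Moreover $k\ge2$, and the coprime integers $e:=c_k\ge2$ and $m:=m_k$ satisfy
\begin{equation}\label{cong1}
\gamma\equiv0,\qquad m\equiv2b-1\pmod e .
\end{equation}
\end{proposition}

\begin{proof}
Write $N=N(x,y)$ and $\Sigma=\Sigma(x,y)$. The self-intersection of the strict transform is $2ad-d(a-b)-\Sigma=-\gamma$. Its intersection with the canonical class is $-2a-2d+(d-1+a-b+N)$, which equals $\gamma-2$ by adjunction. This proves \eqref{num}.

It follows that $\Sigma-N=(d-1)(a+b-1)>0$, so $k\ge2$. Since $e$ divides all the $c_i$ with $i\le k$ and all the $m_i$ with $i<k$, reducing \eqref{num} modulo $e$ gives \eqref{cong1}.
\end{proof}

\section{A bound for the self-intersection}\label{s4}

This section proves the following result.

\begin{proposition}\label{pkey}
If $\gamma>0$, then $\gamma=e$ and $e$ divides $2b-2$.
\end{proposition}

The line $C$ is defined over a countable algebraically closed subfield of $\K$, and its invariants do not change under field extension. So we may assume that $\K=\mathbb{C}$. We write $\gamma=e\gamma'$ with $\gamma'\ge1$. By \eqref{cong1}, we must prove that $\gamma'=1$ and $m\equiv1\pmod e$.

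\para{The cyclic cover.} Let $X$ be the surface at the start of the last stage, and $K$ its canonical class. In this section, $\Gamma$ denotes the total transform on $X$ of the fibre at infinity, and $C$ the strict transform of the closure of the line. They meet at a single point $Q$, where we have the coordinates $\xi,\eta$ of valuations $e,m$. The component $E=\{\xi=0\}$ of $\Gamma$ satisfies $C\cdot E=e$, so it has multiplicity $M=d/e$ in $\Gamma$. A local equation of $C$ is
\[
\psi=\eta^e-\lambda\xi^m+(\text{terms of higher weight}),\qquad\lambda\ne0,
\]
for the weights $(e,m)$.

The integers $d$ and $a-b$, and the multiplicities of all previous stages, are divisible by $e$. Hence there are a divisor $L$ and a rational function $\varphi$ with
\[
\dv\varphi=C-eL-b\Gamma .
\]
Then $L\cdot E=1$, and $L$ has intersection zero with the other components of $\Gamma$. Undoing the last stage gives $C^2=em-\gamma$ and $K\cdot C=\gamma-e-m-1$. Therefore
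\begin{equation}\label{LL}
eL^2=m-\gamma'-2bM,\qquad e\,K\cdot L=2b+\gamma-e-m-1 .
\end{equation}

Let $\ell$ be the smallest prime factor of $e$. The surface $S=X\setminus(C\cup\Gamma)=V\setminus C$ is affine, because $C$ is ample relative to the affine base $\A^1$. Adjoining $\varphi^{1/\ell}$ defines a connected \'etale cover $\widetilde S\to S$ of degree $\ell$. Let $\widetilde X$ be a smooth projective completion of $\widetilde S$ dominating the surface obtained after stage $k$, and put $\widetilde D=\widetilde X\setminus\widetilde S$.

\begin{lemma}\label{ltop}
We have $2p_g(\widetilde X)+b_1(\widetilde D)\le\ell-1$.
\end{lemma}

\begin{proof}
The Gysin sequence of $C\subset V$ gives $H_1(S,\Z)=\Z/d\Z$. A finite $\ell$-group with cyclic abelianisation is cyclic, so the finite $\ell$-group quotients of $\pi_1(S)$ have order at most $d$. If $b_1(\widetilde S)$ were positive, the kernels of the maps $\pi_1(\widetilde S)\to H_1(\widetilde S,\Z/\ell^i\Z)$ would give arbitrarily large such quotients. Hence $b_1(\widetilde S)=0$, and so $b_1(\widetilde X)=0$.

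The Euler characteristic of $S$ is $2-1=1$, so that of the affine surface $\widetilde S$ is $\ell$. Thus $b_2(\widetilde S)=\ell-1$. In the exact sequence
\[
0\to H^1(\widetilde D)\to H^2_c(\widetilde S)\to H^2(\widetilde X)\to H^2(\widetilde D),
\]
the kernel of the last map contains $H^{2,0}\oplus H^{0,2}$. The lemma follows by Poincar\'e duality.
\end{proof}

\para{Counting $2$-forms.} Let $J$ be the set of multiples of $e/\ell$ in the interval $[1,e-1]$. It has $\ell-1$ elements. Writing $\{\cdot\}$ for the fractional part, we put for $j\in J$
\[
t_j=\frac{jb}e,\qquad\theta_j=\{-t_jM\},\qquad
\varepsilon_j=\sum_{i=0}^{j-1}\Big\{\theta_j+\frac{im}e\Big\}-\frac{j(j-1)}{2e}.
\]
The $j$ residues $e\theta_j+im$ modulo $e$ are distinct. Hence $\varepsilon_j\ge0$, with equality exactly when these residues are $0,\dots,j-1$.

\begin{lemma}\label{lforms}
The numbers
\begin{equation}\label{chi}
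\chi_j:=1-\{-t_j\}-\frac je+(\gamma'-1)\frac{j(e-j)}{2e}+\varepsilon_j
\end{equation}
are integers, and $p_g(\widetilde X)\ge\sum_{j\in J}\chi_j$.
\end{lemma}

\begin{proof}
Fix $j$, and write $t=t_j$ and $\theta=\theta_j$. Let $T=\lceil t\Gamma\rceil$ be the round-up of $t\Gamma$. Let $\omega\in H^0(X,K+jL+T)$, viewed as a rational $2$-form. Then $\omega\varphi^{-j/e}$ is a rational form on $\widetilde X$, and it is holomorphic as soon as it is square integrable. On $X$, its poles are bounded by $\frac jeC+(T-t\Gamma)$. This divisor has coefficients less than $1$, and it has normal crossings away from $Q$. So integrability can fail only at $Q$.

Near $Q$, the form is $g\,\xi^{-\theta}\psi^{-j/e}\,d\xi\wedge d\eta$ with $g$ holomorphic. The last stage is a toric modification that resolves $\xi\eta\psi$. For a monomial $g=\xi^{\alpha-1}\eta^{\beta-1}$, the order of the form along the toric divisor of weights $(w_1,w_2)$ is $-1$ plus
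\[
(\alpha-\theta)w_1+\beta w_2-\frac je\min(mw_1,ew_2).
\]
This expression is positive at $(1,0)$ and $(0,1)$, and it is linear on each side of the ray through $(e,m)$. So the form is square integrable provided that $g$ contains no monomial with $(\alpha-\theta)e+\beta m\le jm$. This imposes
\[
\sum_{i=0}^{j-1}\Big\lfloor\theta+\frac{im}e\Big\rfloor=j\theta+\frac{j(j-1)(m-1)}{2e}-\varepsilon_j
\]
linear conditions on $\omega$.

Since $(jL+T)\cdot\Gamma>0$ and $\Gamma$ is nef, Serre duality gives $h^2(K+jL+T)=0$. By Riemann--Roch,
\[
h^0(K+jL+T)\ge1+\tfrac12T\cdot(T+K)+\tfrac12\big(j^2L^2+jK\cdot L\big)+jL\cdot T .
\]
Here $L\cdot T=tM+\theta$. Each blowup leading to $X$ is centred at a smooth point or a node of the reduced fibre. It replaces $\lceil t\Gamma\rceil$ by its pullback minus $0$ or $1$ times the exceptional curve, which leaves $T\cdot(T+K)$ unchanged. Computing on $\PP^1\times\PP^1$, we get $T\cdot(T+K)=-2\lceil t\rceil$. With \eqref{LL}, the Riemann--Roch bound becomes the integer
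\[
1-\{-t\}+j\theta+\frac{j(j-1)m}{2e}+\gamma'\,\frac{j(e-j)}{2e}-\frac{j(e+1)}{2e}.
\]
Subtracting the number of conditions gives $\chi_j$. Finally, the forms obtained for different $j\in J$ lie in different eigenspaces of the covering group.
\end{proof}

\begin{lemma}\label{lgenus}
If $\ell$ is odd and $b_1(\widetilde D)=0$, then $bM\equiv0$ or $bM\equiv m\pmod\ell$.
\end{lemma}

\begin{proof}
The function $\rho=\eta^e/\xi^m$ is a coordinate on the last exceptional curve $E^*$ of stage $k$, and $\psi/\xi^m$ restricts to $\rho-\lambda$ on it. Up to $e$-th powers and units at $Q$, we have $\varphi=\psi\xi^{-bM}$, hence $\varphi^m=\rho^{bM-m}(\psi/\xi^m)^m$. So the function field of a component of $\widetilde D$ above $E^*$ contains an $\ell$-th root of $\rho^{bM-m}(\rho-\lambda)^m$. Recall that $\ell\nmid m$. If $\ell$ divides neither $bM-m$ nor $bM$, this root defines a cover totally ramified over $0$, $\lambda$ and $\infty$. Its genus is $(\ell-1)/2>0$, so $b_1(\widetilde D)>0$.
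\end{proof}

\para{Proof of Proposition \ref{pkey}.} We begin with a remark.
\begin{equation}\label{remark}
\text{If $j\ge2$ and $\theta_j=\varepsilon_j=0$, then $m\equiv1\pmod e$.}
\end{equation}
Indeed, in this case $I=\{0,m,\dots,(j-1)m\}$ equals $\{0,\dots,j-1\}$ in $\Z/e\Z$. So $I+m$ is an interval of length $j$ that contains $1$ but not $0$. Its first element $m$ must be $1$.

Since $t_j+t_{e-j}=b$, formula \eqref{chi} gives
\begin{equation}\label{sum}
\chi_j+\chi_{e-j}=\iota+(\gamma'-1)\frac{j(e-j)}e+\varepsilon_j+\varepsilon_{e-j},
\end{equation}
where $\iota=1$ if $\ell\mid b$ and $\iota=0$ otherwise. These sums are nonnegative integers. By Lemmas~\ref{ltop} and \ref{lforms},
\begin{equation}\label{total}
\sum_{j\in J}(\chi_j+\chi_{e-j})+b_1(\widetilde D)\le\ell-1 .
\end{equation}

Suppose first that $\chi_j+\chi_{e-j}=0$ for some $j$. Then $\gamma'=1$ and $\varepsilon_j=\varepsilon_{e-j}=0$. In particular $e\theta_j<j$ and $e\theta_{e-j}<e-j$. As $\theta_j+\theta_{e-j}$ is an integer, both terms vanish. If $e>2$, we conclude by applying \eqref{remark} to $j$ or to $e-j$. If $e=2$, then $m$ is odd and we are also done.

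Otherwise, \eqref{total} forces $\chi_j+\chi_{e-j}=1$ for all $j\in J$, and $b_1(\widetilde D)=0$. Then $\ell$ is odd, because $j=e-j$ when $\ell=2$, and so $e$ is odd. By \eqref{cong1} and \eqref{LL},
\begin{equation}\label{cong2}
2b\equiv m+1,\qquad2bM\equiv m-\gamma'\pmod\ell .
\end{equation}
Lemma~\ref{lgenus} leaves two cases.

\emph{Case $bM\equiv m\pmod\ell$.} Here $e\theta_j\equiv-jm\pmod e$, so none of the residues $e\theta_j+im$ with $0\le i<j$ is zero. Hence $\varepsilon_j\ge j/e$, and likewise $\varepsilon_{e-j}\ge(e-j)/e$. By \eqref{sum}, we get $\gamma'=1$ and $\ell\nmid b$. But \eqref{cong2} then gives $m\equiv-1$ and $2b\equiv0\pmod\ell$, a contradiction.

\emph{Case $bM\equiv0\pmod\ell$.} Here all the $\theta_j$ vanish, and \eqref{cong2} gives $m\equiv\gamma'$ and $2b\equiv\gamma'+1\pmod\ell$. For $j=e(\ell-1)/(2\ell)$ we have $j(e-j)/e\ge2e/9$, so \eqref{sum} yields $(\gamma'-1)e\le9/2$. If $\gamma'>1$, then $e=3$ and $\gamma'=2$, hence $3\mid b$. The right side of \eqref{sum} is then at least $5/3$, which is impossible.

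So $\gamma'=1$ and $b\equiv m\equiv1\pmod\ell$. Therefore $\{-t_j\}=1-j/e$, and $\chi_j=\varepsilon_j$ for all $j\in J$. Thus $\varepsilon_j$ and $\varepsilon_{e-j}$ are nonnegative integers with sum $1$, and $\varepsilon_j=0$ for some $j$. If $j\ge2$, we conclude by \eqref{remark}. If $j=1$, then $e=\ell$ and we already know that $m\equiv1\pmod e$. \qed

\section{Classification of minimal polynomials}\label{s5}

\begin{theorem}\label{tirred}
Let $C$ be a line of degree $d\ge2$ in reduced position with $b\ge1$. Then $b=1$. After an affine change of $y$ and a translation of $x$, the line $C$ is defined by some $\Phi_{p,h}$.
\end{theorem}

The proof takes up the rest of this section. Note that $\gamma\le e$ in all cases, by Proposition~\ref{pkey}.

\subsection{Reduction by automorphisms of $\A^2$}

The next lemma extends the degree reduction of Abhyankar and Moh to our setting.

\begin{lemma}\label{lcoord}
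There are generators $w,z$ of $\K[x,y]$, both monic in $y$, with the following properties.
\begin{enumerate}
\item $n:=-\nu(w)\ge2$ and $\nu(z)>0$.
\item $p:=\deg_yz$ equals $d/n$, and $\deg_yw$ is a proper divisor of $p$. If $\deg_yw=1$, then $w=y$ and $z=x-g(y)$ for some polynomial $g$.
\item The sequence $\kappa(w,z)$ is obtained from $\kappa(x,y)$ by deleting initial terms, and
\begin{equation}\label{inv}
N(w,z)=2b-1+\gamma-\nu(w)-\nu(z),\qquad\Sigma(w,z)=2bd+\gamma+\nu(w)\nu(z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs of generators $(w,z)$ that satisfy (3), such that $n=-\nu(w)\ge2$, such that $z$ is monic in $y$ with $\deg_yz=d/n>\deg_yw$, and such that $\nu(z)$ is negative and not divisible by $n$. The pair $(x,y)$ is one of them, by \eqref{num}.

For such a pair, write $N=N(w,z)$ and $\Sigma=\Sigma(w,z)$. Then
\[
\Sigma-N=2b(d-1)+(\nu(w)+1)(\nu(z)+1)>0 .
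\]
So $N>0$, and $c:=\kappa_0(w,z)=\gcd(n,\nu(z))$ is a multiple of $e$. Write $n=kc$ and $\nu(z)=-lc$, with $k\ge2$ and $l\ge1$ coprime. The inequality $\Sigma\le cN$ reads
\[
(kl-k-l)c^2\le(c-1)\gamma-c-2b(d-c).
\]
The right side is less than $c^2$, since $\gamma\le e\le c\le d$. Thus $kl\le k+l$, which forces $l=1$.

Hence $\nu(z)=-c$. Subtracting multiples of powers of $z$ from $w$, we find $g$ of degree $k$ such that, for $z'=w-g(z)$, the valuation $\nu(z')$ is either positive, or negative and not divisible by $c$. The function $z'$ is nonzero on $C$, because $\K(z,z')=\K(s)$ and $c\ge2$. The polynomial $z'$ is monic in $y$ of degree $kd/n=d/c$.

By Lemma~\ref{lkappa}, the sequence $\kappa(z,z')$ is obtained from $\kappa(w,z)$ by deleting $\nu(z')-\nu(w)$ initial terms equal to $c$. So $(z,z')$ satisfies (3). If $\nu(z')>0$ we stop, and otherwise we repeat the construction with $(z,z')$. The process ends because $c<n$. The degree in $y$ is multiplied by $k\ge2$ at each step, which gives (2).
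\end{proof}

\subsection{The two numerical types}

Fix $w,z,n,p$ as in Lemma~\ref{lcoord}. Since $z$ is monic of degree $p$ in $y$, on $C$ we have
\[
z=Z/v_1^p,\qquad Z\in\K[s]\text{ coprime to }v_1,\qquad\delta:=\deg Z=bp-\nu(z)\ge0 .
\]

\begin{proposition}\label{ptypes}
The integer $c:=\nu(z)$ divides $n$. With $k=n/c$, one of the following holds:
\begin{enumerate}
\item[(I)] $b=1$ and $\delta=0$;
\item[(II)] $p=\delta=2$, the integer $4k$ divides $c=2b-2$, and $\kappa_j(w,z)=c$ for all $j<n+4k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, $\kappa_j$, $N$ and $\Sigma$ refer to the pair $(w,z)$. For the moment, let $c=\kappa_0=\gcd(n,\nu(z))$, and write $n=kc$ and $\nu(z)=lc$. Using $d=np$ and $bp=lc+\delta$, we rewrite \eqref{inv} as
\begin{equation}\label{inv2}
N=kc+\delta-b(p-2)-1+\gamma,\qquad\Sigma=kc(lc+2\delta)+\gamma .
\end{equation}
These formulas give $\Sigma>N$. So $N>0$, $\kappa_{N-1}=e$ and $e\mid c$. The inequality $\Sigma\le cN$ reads
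\[
k(l-1)c+(2k-1)\delta+b(p-2)+1\le\gamma(1-1/c).
\]
The left side is positive, so $\gamma>0$. By Proposition~\ref{pkey}, we have $\gamma=e$ and $e\mid2b-2$. The right side is therefore less than $c$, whence $l=1$ and $c=\nu(z)$. Moreover $N\equiv1\pmod e$, by \eqref{inv}.

Among the terms $\kappa_0,\dots,\kappa_{N-2}$, let $N_0$ be the number equal to $c$, and $N_1=N-1-N_0$ the number of the others. If $e=c$, then $N_0=N-1$ is divisible by $e$. If $e<c$, then $\gcd(c,N_0)=\kappa_{N_0}$ is a proper divisor of $c$ and a multiple of $e$. Thus
\begin{equation}\label{Nzero}
e\mid N_0,\qquad\text{and}\qquad c\mid N_0\ \Longrightarrow\ e=c .
\end{equation}
By \eqref{inv2}, the $N_1$ other terms add up to $c\epsilon$, where
\[
\epsilon:=kc+2k\delta-N_0\ge0 .
\]
Each of them is at most $c/2$. Hence $N_1\ge2\epsilon$, with equality if $\epsilon=0$. Substituting the value of $N$ from \eqref{inv2}, we obtain
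\begin{equation}\label{ebound}
e\ge(2k-1)\delta+b(p-2)+2+\epsilon,\qquad\text{with equality if }\epsilon=0 .
\end{equation}
In particular $-e<2k\delta-\epsilon<2e$. By \eqref{Nzero} this integer is divisible by $e$, so it equals $0$ or $e$.

Suppose that $2k\delta=\epsilon$. Then $N_0=kc$, so $e=c$ by \eqref{Nzero}. Hence $N_1=0$ and $\epsilon=\delta=0$. Equality in \eqref{ebound} reads $bp=b(p-2)+2$, so $b=1$. This is type (I).

Suppose that $2k\delta-\epsilon=e$. Then \eqref{ebound} gives $\delta\ge b(p-2)+2+2\epsilon$. Using \eqref{ebound} again,
\[
2b(p-2)+4\le e\le c=bp-\delta\le2b-2 .
\]
Hence $p=2$. Now $e$ divides both $c=2b-\delta$ and $2b-2$, so it divides $\delta-2$. Since $0\le\delta-2<e$, we get $\delta=2$. It follows that $\epsilon=0$, $e=4k$ and $N_0=n+4k$. This is type (II).
\end{proof}

\subsection{Type (II) does not occur}

We shall reduce type (II) to the following equation.

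\begin{lemma}\label{ldescent}
Let $k,q\ge1$, $\lambda\in\K$ and $\alpha,\rho\in\K^*$. There are no $W,Y,Z\in\K[s]$ such that
\[
\deg Z=2,\qquad\deg Y=2kq+1,\qquad\deg W\le\deg Y-2k,\qquad\gcd(Y,Z)=1,
\]
and
\begin{equation}\label{markov}
Y^2+\lambda WYZ^k-W^2=\rho Z^{2k+1},\qquad W\equiv\alpha Y^{2k+1}\pmod Z .
\end{equation}
\end{lemma}

\begin{proof}
Take a solution with $q$ as small as possible, allowing the constants to vary. Modulo $Z$ we have $W^2\equiv Y^2$. So $W$ is coprime to $Z$, and
\begin{equation}\label{sym}
\alpha W^{2k+1}\equiv\alpha Y^{2k}W\equiv W^2/Y\equiv Y\pmod Z .
\end{equation}

Suppose that $q\ge2$. The leading term of $Y^2$ in \eqref{markov} can only cancel against that of $\lambda WYZ^k$. Hence $\deg W=2k(q-1)+1$. The second root $Y^*=-Y-\lambda WZ^k$ of the quadratic equation satisfies $YY^*=-W^2-\rho Z^{2k+1}$, so
\[
\deg Y^*\le2\deg W-\deg Y=\deg W-2k .
\]
By \eqref{sym}, replacing $(W,Y)$ by $(Y^*,W)$ gives a solution for $q-1$, with constants $-\lambda,-\alpha,-\rho$. This contradicts the choice of $q$.

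So $q=1$ and $\deg W\le1$. Put $A=Y+\frac12\lambda WZ^k$. Then
\[
(A+W)(A-W)=Z^{2k}B,\qquad B=\rho Z+\tfrac14\lambda^2W^2\ne0 .
\]
The two factors on the left have degree at most $2k+1<4k$, and they do not vanish together at a root of $Z$. So $Z$ has two distinct roots, one for each factor. After an affine change of $s$ and a rescaling of $Z$, we may assume that $Z=s^2-1$ and
\[
A+W=(s-1)^{2k}U_1,\qquad A-W=(s+1)^{2k}U_2,\qquad\deg U_i\le1 .
\]
The second derivative $A''=(A\pm W)''$ is nonzero, has degree at most $2k-1$, and is divisible by $Z^{2k-2}$. Hence $k=1$.

Since $2W=(s-1)^2U_1-(s+1)^2U_2$ has degree at most $1$, there are constants $\mu,\mu'$ with
\[
U_1=\mu(s+2)+\mu',\qquad U_2=\mu(s-2)+\mu',\qquad W=2(\mu-\mu's).
\]
Reducing $U_1U_2=B$ modulo $Z$ gives
\[
\mu'^2-3\mu^2+2\mu\mu's=\lambda^2(\mu^2+\mu'^2-2\mu\mu's).
\]
If $\mu\mu'\ne0$, then $\lambda^2=-1$ and $\mu'^2=\mu^2$, so $W$ vanishes at a root of $Z$. This is excluded. Hence $\mu\mu'=0$ and $W(1)^2=W(-1)^2$. By \eqref{sym} we have $A\equiv\alpha W^3\pmod Z$, so $A/W$ takes the same value at $1$ and at $-1$. But these values are $-1$ and $1$, a contradiction.
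\end{proof}

\begin{proposition}\label{pII}
Type (II) does not occur.
\end{proposition}

\begin{proof}
In type (II), Lemma~\ref{lcoord}(2) gives $w=y$ and $z=x-g(y)$ with $\deg g=2$. Write $z=\tau^c$. By Lemma~\ref{lkappa}(1) and the condition on the $\kappa_j$, every exponent less than $4k$ in the expansion of $y$ in $\tau$ is a multiple of $c$. Since $c\ge4k$, this means that
\begin{equation}\label{expansion}
\nu\big(y-h(1/z)-\beta\big)\ge4k
\end{equation}
for some $\beta\in\K$ and some $h=\sum_{i=1}^kh_it^i$ with $h_k\ne0$. This property is preserved by affine changes of $x$ and $y$ and by rescaling $z$. So we may assume that $z=y^2-x$.

Put $Y=v_1$. Its degree is $b=2kq+1$ for some $q\ge1$, and $Z=v_0^2-uY^2$ has degree $2$. The function
\[
W:=YZ^k\big(y-h(1/z)-\beta\big)=v_0Z^k-\sum_{i=1}^kh_iY^{2i+1}Z^{k-i}-\beta YZ^k
\]
is a polynomial, of degree at most $b-2k$ by \eqref{expansion}. It satisfies
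\[
W\equiv-h_kY^{2k+1}\pmod Z,\qquad(W+\beta YZ^k)^2\equiv v_0^2Z^{2k}\equiv Z^{2k+1}\pmod{Y^2}.
\]
Thus $W^2+2\beta WYZ^k-Z^{2k+1}$ is divisible by $Y^2$. Its degree is at most $2b$, so it equals $\mu Y^2$ with $\mu\in\K$. Since $W$ is coprime to $Z$, we have $\mu\ne0$. Replacing $Y$ by $\sqrt\mu\,Y$, we obtain a solution of \eqref{markov}, contrary to Lemma~\ref{ldescent}.
\end{proof}

\subsection{Type (I). Proof of Theorem \ref{tirred}}

By Propositions~\ref{ptypes} and \ref{pII}, we have $b=1$ and $\delta=0$. Choose the parameter so that $v_1=s$. Then $z=\rho s^{-p}$ with $\rho\in\K^*$. Since $w$ is monic in $y$, it is a Laurent polynomial in $s$ with a pole of order $p_1=\deg_yw$ at $0$.

The map $s\mapsto(w,z)$ is injective on $\K^*$. So, for a primitive $p$-th root of unity $\zeta$, the difference $w(\zeta s)-w(s)$ has no zero in $\K^*$ and must be a monomial. As $0<p_1<p$, this means that
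\[
w=\alpha s^{-p_1}+h(s^p),\qquad\alpha\in\K^*,\quad h\in\K[t].
\]
Since $p_1$ divides $p$ and $\K(w,z)=\K(s)$, we get $p_1=1$. By Lemma~\ref{lcoord}(2), we have $w=y$ and $z=x-g(y)$. The polynomial $h$ is nonconstant because $\nu(y)<0$.

Translating $y$ and rescaling $s$, we may assume that $h(0)=0$ and $\alpha=1$. Then $y^p-s^{-p}$ is a polynomial in $s$, and hence so is
\[
g(y)+\rho y^p=x+\rho(y^p-s^{-p}).
\]
The left side is a polynomial in $y$, and $y$ has a pole at $s=0$. So it is a constant $x_0$. Finally we replace $(y,s)$ by $(\lambda y,s/\lambda)$ with $\lambda^p=-\rho$, which rescales $h$. This gives $x-x_0=y^p-s^{-p}$, which is the parametrisation \eqref{param}. \qed

\section{The reducible case. Proof of Theorem \ref{tmain}}\label{s6}

It remains to decide which lines can be disjoint.

\begin{lemma}\label{lsim}
Let $C_1,C_2$ be disjoint lines of degrees at least $2$. If $C_1$ is in reduced position, then so is $C_2$.
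\end{lemma}

\begin{proof}
Let $f_i$ define $C_i$, with invariants $d_i,a_i,b_i$. The roots of $f_i$ are Puiseux series in $1/x$, all of degree $\sigma_i=(a_i-b_i)/d_i$ in $x$. Reduced position means that $\sigma_i$ is positive and not an integer. Suppose that $\sigma_2\ne\sigma_1$. Then the difference between any root of $f_1$ and any root of $f_2$ has degree $\max(\sigma_1,\sigma_2)>0$. So $\Res_y(f_1,f_2)$ is nonconstant, and the two lines meet.
\end{proof}

\begin{proposition}\label{pdisjoint}
The curve $y^p=x$ is the only line of degree at least $2$ that is disjoint from the line defined by $\Phi_{p,h}$.
\end{proposition}

\begin{proof}
The curve $y^p=x$ does not meet $y=\infty$ in $V$, and $\Phi_{p,h}$ is a nonzero constant on it. So it is disjoint from the given line.

Conversely, let $(u,v_0,v_1)$ parametrise a disjoint line of degree at least $2$. By Lemma~\ref{lsim} it is in reduced position, so $\deg v_1\le1$ by Theorem~\ref{tirred}. Put
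\[
Z=v_0^p-uv_1^p,\qquad A=v_0Z^k-\sum_{i=1}^kh_iv_1^{ip+1}Z^{k-i},
\]
and suppose that $Z\ne0$. By disjointness, $\widehat\Phi_{p,h}(u,v_0,v_1)$ is a nonzero constant $\rho^p$. The definition of $\Phi_{p,h}$ gives $A^p-Z^{kp+1}=\rho^pv_1^p$, that is
\[
\prod_{\zeta^p=1}(A-\zeta\rho v_1)=Z^{kp+1}.
\]
Since $Z$ is coprime to $v_1$, the factors on the left are pairwise coprime. So each is a $(kp+1)$-th power.

Let $U_1^{kp+1}$ and $U_2^{kp+1}$ be two of these factors. Their difference is a nonzero constant multiple of $v_1$, so it has degree at most $1$. It is also the product of the $kp+1\ge3$ polynomials $U_1-\zeta U_2$ with $\zeta^{kp+1}=1$. At least two of these are constant, so $U_1$ and $U_2$ are constant. Then $A$, $v_1$ and $Z$ are constant, and hence so are $v_0$ and $u$. This is absurd. Therefore $Z=0$, and the line is $y^p=x$.
\end{proof}

\para{Proof of Theorem \ref{tmain}.} Each of the four types defines a union of disjoint lines, by Theorem~\ref{tSW}, Theorem~\ref{tfamily} and Proposition~\ref{pdisjoint}. So each gives equality in \eqref{bound}, by Lemma~\ref{lcrit}.

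Conversely, suppose that $\widehat f$ defines pairwise disjoint lines $C_1,\dots,C_r$. Assume first that one of them has degree $1$. Its equation is a primitive linear form, hence is $G$-equivalent to $Y_1$. If $r=1$, it is also equivalent to $Y_0$, and we are in case (1). If $r\ge2$, we move this line to $Y_1=0$. The other lines avoid it, so the product of their equations is monic. Theorem~\ref{tSW} then gives case (2).

Now assume that all degrees are at least $2$. By Lemmas~\ref{lreduced} and \ref{lsim}, we can put all the lines in reduced position simultaneously. If they all have $b=0$, the product of their equations is monic, and Theorem~\ref{tSW} gives case (1). Otherwise, by Theorem~\ref{tirred}, we may assume that one of them is defined by $\Phi_{p,h}$. By Proposition~\ref{pdisjoint}, either $r=1$, or $r=2$ and the other line is $y^p=x$. These are cases (3) and (4). \qed

\para{Proof of Corollary \ref{csqfree}.} By Theorems~\ref{tmain} and \ref{tfamily}, exceptions exist exactly in the degrees $kp^2$ with $k\ge1$ and $p\ge2$. In degree $4$, we must have $p=2$ and $k=1$. \qed

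\para{Proof of Corollary \ref{cquestions}.} The group $G$ and the translations of $x$ act on the plane birationally. An automorphism of $\A^2$ takes the zero set of a coordinate to a straight line. The birational map $(x,y)\mapsto(y'^p-z,\,y')$, with $z=y^p-x$ and $y'=y-h(1/z)$, takes the curve $\Phi_{p,h}=0$ to the first coordinate hyperplane. This proves (1).

For (2), suppose that $d_y\nmid a-b$. Exchanging $Y_0$ and $Y_1$ if necessary, we may assume that the position is reduced. If $b=0$, then $f$ is a coordinate, and $a$ divides $d_y$ by the Abhyankar--Moh theorem \cite[Prop.~4.12]{SW}. If $b\ge1$, Theorem~\ref{tirred} gives $a-b=kp$ and $d_y=kp^2$. \qed

\para{Proof of Corollary \ref{csharp}.} In cases (1) and (3) of Theorem~\ref{tmain}, the integer $r$ divides $d_y$. In cases (2) and (4), the integer $r-1$ divides $d_y-1$. Conversely, cases (1) and (2) with $\sigma=y^n-x$ realise all such pairs. In case (2), a general substitution in $GL_2(\K)$ turns the form into the homogenisation of a polynomial of degree $d_y$. \qed

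\end{document}
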